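# Electromagnetic Wavelets Without the Kernel: A Short Proof of the Resolution of Unity

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kaiser's theorem expresses every electromagnetic wave of finite conformally invariant norm as a superposition of matrix-valued wavelets labeled by position and scale. We prove it without computing the wavelets, their reproducing kernel or the polarization matrix. The argument has three steps: **(1)** The Schwarz inequality shows that evaluation at a complex space-time point is bounded, so the wavelets exist. **(2)** Kaiser's Plancherel identity shows that restriction to Euclidean space-time is an isometry $R$. **(3)** Superposition of wavelets is the adjoint $R^*$, and the theorem is the equation $R^*R=I$. A shift of the scale variable then identifies the truncated superposition with a Poisson integral. This establishes the almost-everywhere formula in real space-time, which the original paper states without a separate argument.

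## 1. Introduction

This paper simplifies the proof of the main result of Kaiser [6], the resolution of unity by electromagnetic wavelets (Theorem 2 there; see also [7]). A solution $\mathbf F$ of Maxwell's equations has an analytic extension $\tilde{\mathbf F}$ to a tube in complex space-time, and the wavelet $\Psi_z$ is the adjoint of the map $\mathbf F\mapsto\tilde{\mathbf F}(z)$. The theorem says that the operators $\Psi_z\Psi_z^*$ integrate to the identity over the points with real position and imaginary time. It also says that the resulting expansion reproduces $\tilde{\mathbf F}$ at every point of the tube.

The proof in [6] has four computational parts:

- (i) the spectral analysis of a $3\times3$ matrix on the light cone, which produces a polarization projection (Eqs. (2.10)–(2.21) there);
- (ii) the Fourier representations of the wavelets and their kernel (Eqs. (4.3)–(4.7) and (4.20));
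- (iii) a norm identity obtained from Plancherel's theorem (Eqs. (4.8)–(4.10));
- (iv) the evaluation of the matrix kernel by Lorentz invariance and differentiation, from which the boundedness of the wavelets is read off (Section 5).

We retain (iii) and replace the other three parts by one scalar inequality. This is possible because we treat the solutions as a closed subspace of an $L^2$ space and take adjoints within that subspace. An adjoint then satisfies Maxwell's equations automatically, and its polarization never has to be found. The argument applies directly to every solution of finite norm, with no approximation by test functions.

The norm identity (iii) is Kaiser's and appears already in [5], which is the closest earlier work besides [6]. We claim no new proof of that step; the gain lies in the removal of the rest. The treatment in [5] is brief, but it concerns scalar wavelets, which do not belong to the solution space, and only the time variable is made complex in its expansion. Perel and Sidorenko [8] derive expansions for the scalar wave equation from the isometry theorem for the continuous wavelet transform. Gross [4] relates the invariant norm to a Euclidean action on a half-space by means of a Poisson semigroup.

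Our tools are classical. The inequality is the usual estimate for Fourier–Laplace integrals in a tube [9, Ch. III], and its special case with real position is implicit in [5]. Passing from an isometry to a resolution of unity is standard in wavelet theory [2, Ch. 2]. So is the use of approximate identities in truncated reproducing formulas of Calderón's type [1].

In Section 2 we define the solution space and the wavelets. In Section 3 we prove the resolution of unity, together with the other three theorems of [6]. Section 4 treats its pointwise form in real space-time. Section 5, which is not needed for the proof, gives two variations.

## 2. The Solution Space and the Wavelets

We use the conventions of [6]. Write $x=(\mathbf x,x_0)$, $p=(\mathbf p,p_0)$, $p\cdot x=p_0x_0-\mathbf p\cdot\mathbf x$ and $\omega=|\mathbf p|$. The light cone $C$ has two sheets $C_\pm=\{p_0=\pm\omega\ne0\}$, each carrying the measure $d\tilde p=(2\pi)^{-3}d^3\mathbf p/2\omega$. For a field

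$$
\mathbf F(x)=\mathbf B(x)+i\mathbf E(x)=\int_C d\tilde p\;e^{ip\cdot x}\,\mathbf f(p),\tag{2.1}
$$

Maxwell's equations amount to the constraint $ip_0\mathbf f=\mathbf p\times\mathbf f$. The space $\mathcal H$ consists of the fields for which $\mathbf f:C\to\mathbf C^3$ obeys this constraint almost everywhere and

$$
\|\mathbf F\|^2\equiv\int_C\frac{d\tilde p}{\omega^2}\,|\mathbf f(p)|^2<\infty.\tag{2.2}
$$

(Our $\mathbf f$ is written $\Pi\mathbf f$ in [6]. The conformal invariance of this norm, due to Gross [3], will not be used.) An $L^2$-convergent sequence has a subsequence converging almost everywhere, so the constraint defines a closed subspace and $\mathcal H$ is a Hilbert space. Inner products are conjugate-linear in the first factor.

For any measurable scalar function $m$ on $C$, the Schwarz inequality gives

$$
\Big(\int_C d\tilde p\;|m|\,|\mathbf f|\Big)^2\le\|\mathbf F\|^2\int_C d\tilde p\;\omega^2|m|^2.\tag{2.3}
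$$

On either sheet, the radial part of $\omega^2d\tilde p$ is $\omega^3d\omega/4\pi^2$. In particular, (2.1) defines a tempered distribution:

$$
\mathbf F[\varphi]=\int_C d\tilde p\;\hat\varphi(p)\,\mathbf f(p),\qquad
\hat\varphi(p)=\int d^4x\;e^{ip\cdot x}\varphi(x).\tag{2.4}
$$

Let $\mathcal T$ be the set of $z=x+iy\in\mathbf C^4$ with $\delta\equiv|y_0|-|\mathbf y|>0$, and let $\theta$ be the unit step function. The *analytic-signal transform* of $\mathbf F$ is

$$
\tilde{\mathbf F}(z)=\int_C d\tilde p\;2\theta(p\cdot y)\,e^{ip\cdot z}\,\mathbf f(p),\qquad z\in\mathcal T.\tag{2.5}
$$

Only the sheet with $p_0y_0>0$ contributes, and on it $p\cdot y\ge\delta\omega$. By (2.3), the integral converges absolutely and

$$
|\tilde{\mathbf F}(z)|^2\le\frac{\|\mathbf F\|^2}{\pi^2}\int_0^\infty d\omega\;\omega^3e^{-2\delta\omega}=\frac{3\,\|\mathbf F\|^2}{8\pi^2\delta^4}.\tag{2.6}
$$

The domination is locally uniform in $z$, so $\tilde{\mathbf F}$ is analytic in $\mathcal T$. By (2.6), evaluation at $z$ is a bounded map from $\mathcal H$ to $\mathbf C^3$. Its adjoint is Kaiser's *electromagnetic wavelet* $\Psi_z:\mathbf C^3\to\mathcal H$. Thus

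$$
\Psi_z^*\,\mathbf F=\tilde{\mathbf F}(z),\qquad z\in\mathcal T,\tag{2.7}
$$

and this is the only description of the wavelets we shall need.

## 3. The Resolution of Unity

Let $E\subset\mathcal T$ be the set of points $z=(\mathbf x,is)$ with $\mathbf x\in\mathbf R^3$ and real $s\ne0$, with the measure $d^3\mathbf x\,ds$. For $\pm s>0$, (2.5) reads

$$
\tilde{\mathbf F}(\mathbf x,is)=\int\frac{d^3\mathbf p}{(2\pi)^3}\;e^{-i\mathbf p\cdot\mathbf x}\,\frac{e^{-\omega|s|}}{\omega}\,\mathbf f(\mathbf p,\pm\omega).\tag{3.1}
$$

Plancherel's theorem gives

$$
\int d^3\mathbf x\;|\tilde{\mathbf F}(\mathbf x,is)|^2=\int_{C_\pm}\frac{d\tilde p}{\omega^2}\;2\omega e^{-2\omega|s|}\,|\mathbf f(p)|^2,\tag{3.2}
$$

the right side being finite because $2\omega e^{-2\omega|s|}$ is bounded in $\omega$. As a function of $s$, that factor has integral $1$ over each half-line. Hence, by Tonelli's theorem,

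$$
\int_E d^3\mathbf x\,ds\;|\tilde{\mathbf F}(z)|^2=\|\mathbf F\|^2.\tag{3.3}
$$

Write $L^2(E)$ for the square-integrable $\mathbf C^3$-valued functions on $E$, and put $R\mathbf F=\tilde{\mathbf F}|_E$. A norm-preserving linear map preserves inner products, so we have proved Theorem 1 of [6]:

**Theorem 1.** *The map $R:\mathcal H\to L^2(E)$ is an isometry; that is, $R^*R=I$. Thus the extended fields form a Hilbert space under the inner product of $L^2(E)$, and $\mathbf F\mapsto\tilde{\mathbf F}$ is unitary onto it.*

An $\mathcal H$-valued function $\mathbf V(z)$ has *weak integral* $\mathbf W$ if, for each $\mathbf G\in\mathcal H$, the function $\langle\mathbf G,\mathbf V(z)\rangle$ is integrable with integral $\langle\mathbf G,\mathbf W\rangle$. By the Riesz representation theorem, any bounded linear map $\mathcal H\to\mathbf C^3$ may be taken inside a weak integral, and the resulting integral converges absolutely.

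Now let $\Phi\in L^2(E)$ and $\mathbf G\in\mathcal H$. By (2.7), $\langle\mathbf G,\Psi_z\Phi(z)\rangle=\tilde{\mathbf G}(z)^*\Phi(z)$. This is a product of two square-integrable functions, and its integral over $E$ is $\langle R\mathbf G,\Phi\rangle=\langle\mathbf G,R^*\Phi\rangle$. Therefore

$$
R^*\Phi=\int_E d^3\mathbf x\,ds\;\Psi_z\,\Phi(z)\qquad\text{weakly in }\mathcal H.\tag{3.4}
$$

The main theorem follows.

**Theorem 2.** *(a) In the weak sense,*

$$
\int_E d^3\mathbf x\,ds\;\Psi_z\Psi_z^*=I.\tag{3.5}
$$

*(b) For every $\mathbf F\in\mathcal H$,*

$$
\mathbf F=\int_E d^3\mathbf x\,ds\;\Psi_z\,\tilde{\mathbf F}(z)\qquad\text{weakly in }\mathcal H,\tag{3.6}
$$

*and at every point $z'\in\mathcal T$, with absolute convergence,*

$$
\tilde{\mathbf F}(z')=\int_E d^3\mathbf x\,ds\;\Psi_{z'}^*\Psi_z\,\tilde{\mathbf F}(z).\tag{3.7}
$$

*Proof:* Put $\Phi=R\mathbf F$ in (3.4) and use $R^*R=I$. This gives (3.6), which is (3.5) by (2.7). Applying the bounded map $\Psi_{z'}^*$ gives (3.7). ∎

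The same formula yields Theorems 3 and 4 of [6], on the composition of waves from arbitrary coefficients. Let $\mathbf K(z'\,|\,\bar z)\equiv\Psi_{z'}^*\Psi_z$.

**Theorem 3.** *The adjoint of $R$ is given by (3.4). The range of $R$ is closed, and the orthogonal projection onto it is $P=RR^*$, where*

$$
(P\Phi)(z')=\int_E d^3\mathbf x\,ds\;\mathbf K(z'\,|\,\bar z)\,\Phi(z),\qquad z'\in E.\tag{3.8}
$$

*A square-integrable function $\Phi$ is the restriction to $E$ of an extended field if and only if the right side of (3.8) equals $\Phi(z')$ for every $z'\in E$.*

*Proof:* Any isometry $R$ between Hilbert spaces has closed range, with orthogonal projection $RR^*$. Applying $\Psi_{z'}^*$ to (3.4) shows that the right side of (3.8) is the extension of $R^*\Phi$ evaluated at $z'$. This proves (3.8) and the sufficiency of the last condition. Its necessity is (3.7). ∎

## 4. Composition in Real Space-Time

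In [6, Eq. (4.18)], the weak identity (3.6) is also written as an equality at almost every real point $x'$. That formula presupposes that the distribution $\mathbf F$ is a function. Its integral is also singular: the closed form in [6, Eqs. (7.5), (7.12)] shows that $\Psi_{\mathbf x,is}(x')$ is not integrable in $(\mathbf x,s)$ near $s=0$, $|\mathbf x-\mathbf x'|=|x_0'|$. We therefore read it as an improper integral at $s=0$, and prove it wherever $\mathbf F$ is a locally integrable function. The closed form plays no role in the proof.

For $\varepsilon>0$, let $T_\varepsilon$ be the self-adjoint operator on $\mathcal H$ that multiplies $\mathbf f$ by $e^{-\varepsilon\omega}$. By (2.3), each $T_\varepsilon\mathbf G$ is a continuous function on $\mathbf R^4$, and the map $\mathbf G\mapsto(T_\varepsilon\mathbf G)(x')$ is bounded.

For $z=(\mathbf x,is)\in E$, put $z_\varepsilon=(\mathbf x,\,i(s+\varepsilon\,\mathrm{sgn}\,s))$. Eq. (3.1) gives the first of the following identities, and the second is its adjoint:

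$$
\Psi_z^*\,T_\varepsilon=\Psi_{z_\varepsilon}^*,\qquad T_\varepsilon\Psi_z=\Psi_{z_\varepsilon}.\tag{4.1}
$$

In particular, all wavelets labeled by $E$ are continuous, and the matrix $\Psi_z(x')$ is defined by $\Psi_z(x')\mathbf u=(\Psi_z\mathbf u)(x')$.

Write (3.6) for the field $T_\varepsilon\mathbf F$, and apply $\mathbf G\mapsto(T_\varepsilon\mathbf G)(x')$ to both sides. By (4.1), the integrand becomes $\Psi_{z_\varepsilon}(x')\tilde{\mathbf F}(z_\varepsilon)$. Shifting $s$ gives

$$
\int_{|s|>\varepsilon}d^3\mathbf x\,ds\;\Psi_z(x')\,\tilde{\mathbf F}(z)=(T_{2\varepsilon}\mathbf F)(x'),\tag{4.2}
$$

with absolute convergence for every $\mathbf F\in\mathcal H$ and $x'\in\mathbf R^4$.

We use two standard facts about the Poisson kernel of $\mathbf R^4$,

$$
Q_a(x)=\frac{3}{4\pi^2}\,\frac{a}{(a^2+|x|^2)^{5/2}},\qquad a>0,
$$

where $|\cdot|$ is the Euclidean length [9, Ch. I, §1]. First, $\hat Q_a(p)=e^{-a|p|}$. Second, if $g\in L^1(\mathbf R^4)$, then $Q_a*g\to g$ as $a\to0$ at every Lebesgue point of $g$.

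**Theorem 4.** *For every $\mathbf F\in\mathcal H$, the fields (4.2) converge to $\mathbf F$ in norm as $\varepsilon\to0$. If $\mathbf F$ is a locally integrable function on an open set $U\subset\mathbf R^4$, then*

$$
\mathbf F(x')=\lim_{\varepsilon\to0}\int_{|s|>\varepsilon}d^3\mathbf x\,ds\;\Psi_z(x')\,\tilde{\mathbf F}(z)\tag{4.3}
$$

*at every Lebesgue point $x'\in U$, hence almost everywhere in $U$.*

*Proof:* Norm convergence follows from dominated convergence in (2.2).

For smooth $\varphi$, let $N(\varphi)=\sum_{|\alpha|\le3}\|\partial^\alpha\varphi\|_{L^1}$. If this is finite, then $|\hat\varphi|\le\mathrm{const}\,N(\varphi)(1+\omega)^{-3}$. By (2.3), the integral (2.4) then converges and $|\mathbf F[\varphi]|\le\mathrm{const}\,N(\varphi)\|\mathbf F\|$.

Put $a=\sqrt2\,\varepsilon$ and $\varphi_a(x)=Q_a(x-x')$. Since $|p|=\sqrt2\,\omega$ on $C$, the right side of (4.2) is $\mathbf F[\varphi_a]$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $x'$. Then

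$$
\mathbf F[\chi\varphi_a]=\big(Q_a*(\chi\mathbf F)\big)(x')\longrightarrow\mathbf F(x').
$$

Outside a fixed neighborhood of $x'$, the function $\varphi_a$ and each of its derivatives are $O(a|x-x'|^{-5})$. Hence $N((1-\chi)\varphi_a)=O(a)$, and $\mathbf F[(1-\chi)\varphi_a]\to0$. ∎

## 5. Scalar and Moving Wavelets

Maxwell's equations entered Theorems 1–3 only through the closedness of $\mathcal H$. Those theorems therefore hold for any closed subspace of $L^2(C,d\tilde p/\omega^2;\mathbf C^n)$. The full space with $n=1$ gives the scalar wavelets of [5], up to sign conventions.

In [6, Section 8], expansions in moving wavelets are obtained from (3.5) by Lorentz transformations. The argument of Section 3 gives a variant directly, in which all the wavelets are focused at the same time $t$. Fix $\mathbf v\in\mathbf R^3$ with $|\mathbf v|<1$, and let

$$
z=(\mathbf x+is\mathbf v,\;t+is),\qquad M\mathbf u=\mathbf u+i\,\mathbf v\times\mathbf u.
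$$

The matrix $M$ is Hermitian and positive definite.

With $\mathbf n=\mathbf p/p_0$, the constraint reads $\mathbf n\times\mathbf f=i\mathbf f$. Both $\mathbf f$ and $\bar{\mathbf f}$ are orthogonal to $\mathbf n$, and $\mathbf n\cdot(\mathbf f\times\bar{\mathbf f})=i|\mathbf f|^2$. Hence $\mathbf f\times\bar{\mathbf f}=i|\mathbf f|^2\mathbf n$, and

$$
\mathbf f^*M\mathbf f=(1-\mathbf n\cdot\mathbf v)\,|\mathbf f|^2.
$$

Put $\kappa=\omega(1-\mathbf n\cdot\mathbf v)>0$, so that $p\cdot y=\kappa|s|$ on the contributing sheet. Plancherel's theorem, applied to $M^{1/2}\tilde{\mathbf F}(z)$, now gives (3.2) with the factor $2\kappa e^{-2\kappa|s|}$ in place of $2\omega e^{-2\omega|s|}$. This factor again has integral $1$ over each half-line. The proof of Theorem 2, with $\Psi_zM^{1/2}$ in place of $\Psi_z$, then yields

$$
\int_{s\ne0}d^3\mathbf x\,ds\;\Psi_z\,M\,\Psi_z^*=I\qquad\text{weakly in }\mathcal H.\tag{5.1}
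$$

## References

[1] A. P. Calderón, Intermediate spaces and interpolation, the complex method, Studia Math. **24** (1964) 113–190.

[2] I. Daubechies, *Ten Lectures on Wavelets*, SIAM, 1992.

[3] L. Gross, Norm invariance of mass-zero equations under the conformal group, J. Math. Phys. **5** (1964) 687–695.

[4] L. Gross, Equivalence of helicity and Euclidean self-duality for gauge fields, arXiv:1811.07257 (2018).

[5] G. Kaiser, Wavelet electrodynamics, Phys. Lett. A **168** (1992) 28–34; arXiv:math-ph/0108009.

[6] G. Kaiser, Wavelet electrodynamics II: Atomic composition of electromagnetic waves, Appl. Comput. Harmon. Anal. **1** (1994) 246–260; arXiv:math-ph/0108014.

[7] G. Kaiser, *A Friendly Guide to Wavelets*, Birkhäuser, Boston, 1994.

[8] M. V. Perel and M. S. Sidorenko, Wavelet-based integral representation for solutions of the wave equation, arXiv:0809.2211 (2008).

[9] E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.
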